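\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\FORMS}{\mathbb{A}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\MMM}{\mathcal{M}}
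\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SSYT}{\mathrm{SSYT}}

\begin{document}

\title[Modules for Chern plethysm]{Modules and an RSK correspondence\\ for Chern plethysm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey, Rhoades, and Tewari used vector bundles to show that Boolean product polynomials, and all Chern plethysms, are Schur positive. They asked for $GL_n$-modules with these characters and for a version of the RSK correspondence that explains the positivity. We construct such modules in all cases, by generators and relations. The generators form a symmetric power of $\CC^n[z]$, and the relations come from substituting Hamiltonians of the Gaudin model for Pl\"ucker coordinates. The construction applies to the multidegree of every invariant subvariety in the dual of a polynomial representation. For a Boolean product polynomial, the module is the cokernel of one explicit matrix. Our modules deform flatly to torus modules, and following this deformation gives a weight-preserving bijection of RSK type for every Chern plethysm. The bijection is defined by analytic continuation, and a finite combinatorial rule remains open.
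\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

A symmetric polynomial in the variables $X_n=(x_1,\dots,x_n)$ is {\em Schur positive} if it is a nonnegative integer combination of the Schur polynomials $s_\nu(X_n)$. This happens exactly when it is the character of a polynomial representation of $GL_n$. Geometry supplies many Schur positive polynomials, but a geometric proof of positivity seldom exhibits the representation.

A basic example is the {\em Boolean product polynomial}
\begin{equation}
B_{n,k}(X_n) := \prod_{S\subseteq[n],\ |S|=k}\ \sum_{i\in S}x_i .
\end{equation}
For instance, $B_{3,2}=(x_1+x_2)(x_1+x_3)(x_2+x_3)=s_{(2,1)}$. The product $B_n:=B_{n,1}\cdots B_{n,n}$ defines the resonance arrangement. The Schur positivity of these polynomials was deduced in \cite{BBT,BRT} from a theorem of Pragacz \cite{Pragacz}, which rests on work of Fulton and Lazarsfeld \cite{FL}. The same theorem covers every {\em Chern plethysm}
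\begin{equation}
\label{general-plethysm}
s_\lambda\big(\SSS^{\mu^1}(\EEE_1)\otimes\cdots\otimes\SSS^{\mu^p}(\EEE_p)\big),
\end{equation}
which is the value of $s_\lambda$ at the Chern roots of the indicated vector bundle.

Billey, Rhoades, and Tewari \cite{BRT} posed four problems about this positivity. They asked for a combinatorial rule for the Schur coefficients of $B_{n,k}$ and $B_n$ (Problem~3.4), for natural modules with these characters (Problem~3.5), for a variant of RSK (Problem~3.6), and for a module attached to any Chern plethysm of one bundle (Problem~6.1). Only special cases have been understood. For $k\in\{1,2,n\}$ the polynomial $B_{n,k}$ is a single Schur polynomial. For $k=n-1$ there are models in terms of higher Lie modules \cite{GR} and injective words \cite{RW}. Libman and Orelowitz \cite{LO} gave rules for further special Chern plethysms, and a module for one family of them. We know of no earlier module for $B_{n,k}$ that works for all $3\le k\le n-2$.

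In this paper we construct modules for all of the polynomials \eqref{general-plethysm}. In the Boolean case the definition is short. Let $d=\binom nk$, and let $\WW_m$ be the space of $\symm_d$-invariants in $(\CC^n)^{\otimes d}\otimes\CC[z_1,\dots,z_d]$ of degree at most $m$ in each $z_j$. Send symmetric polynomials linearly to $GL_n$-equivariant maps $\WW_m\to\WW_{m+1}$ by
\begin{equation}
\label{kp-operator}
\beta(s_\nu):=\sum_{I\subseteq[d],\ |I|=|\nu|}\ \sum_{\sigma\in\symm_I}\chi^\nu(\sigma)\,\sigma\prod_{j\notin I}z_j .
\end{equation}
Here $\chi^\nu$ is an irreducible character, and $\sigma$ permutes the tensor factors while leaving the $z_j$ alone. Write $A_n(f)$ for the antisymmetrization of $f$ divided by $\prod_{i<j}(x_i-x_j)$. Fix a general polynomial $\omega(x_1,\dots,x_k)$ of degree less than $n+d$ in each variable. We prove that
\begin{equation}
\label{boolean-module}
V_{n,k}:=\WW_d\Big/\sum_{\eta\in\CC[x_{k+1},\dots,x_n]}\beta\big(A_n(\omega\eta)\big)\,\WW_{d-1}
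\end{equation}
has character $B_{n,k}(X_n)$ (Theorem~\ref{boolean-theorem}). The relations are linear in $\omega$ and make no reference to the Schur expansion of $B_{n,k}$.

Our main result, Theorem~\ref{main-theorem}, is much more general. Let $G$ be a product of general linear groups, and let $\Sigma$ be any equidimensional $G$-stable subvariety in the dual of a polynomial representation. We turn the equations of $\Sigma$ into a presentation of a $G$-module whose character is the multidegree of $\Sigma$. Chern plethysms arise when $\Sigma$ is a matrix Schubert variety. This answers Problems~3.5 and~6.1 of \cite{BRT}. It also gives modules for the other classes of invariant cones whose positivity was studied by Pragacz and Weber \cite{PW}.

We compute the character by a flat deformation to a module for the diagonal torus. For $V_{n,k}$ the deformation ends at the torus module $\bigotimes_{|S|=k}\CC^S$, which was proposed in \cite{BRT} as a candidate. Running the deformation backwards, one coordinate at a time, builds a semistandard tableau. This gives a bijection of RSK type for every Chern plethysm (Theorem~\ref{rsk-theorem}), and an analytic answer to Problem~3.6 of \cite{BRT}.

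Our tools come from the Gaudin model. Mukhin, Tarasov, and Varchenko \cite{MTV1,MTV2} identified the multiplicity spaces of $Sym^d(\CC^n[z])$ with coordinate rings of Schubert cells. The operators \eqref{kp-operator} are due to Karp and Purbhoo \cite{KP}, who proved that they satisfy the Pl\"ucker relations. Their deformations were introduced in \cite{ALTZ} and related to Pl\"ucker coordinates in \cite{KMT}. Continuation of Wronskian fibers and Gaudin eigenlines has been used to recover jeu de taquin \cite{Purbhoo}, crystals \cite{HKRW}, and the classical RSK correspondence \cite{BGW}, and our bijection follows that idea. The Schur positivity of multidegrees is known, as is the reading of their coefficients as intersection numbers by Kleiman's theorem \cite{Kleiman}. What is new is the modules, their deformation, and the bijection. We do not solve Problem~3.4 of \cite{BRT}: our recording objects are solutions of polynomial equations, and they are not described by a finite combinatorial rule.

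The paper is organized as follows. {\bf Section~\ref{Background}} recalls multidegrees and Gaudin operators. In {\bf Section~\ref{Weyl}} we spread $Sym^d(\CC^n[z])$ out as a sheaf on a Grassmannian. {\bf Section~\ref{Modules}} constructs the modules, and {\bf Section~\ref{RSK}} constructs the bijection. {\bf Section~\ref{Open}} lists open problems.

\section{Background}
\label{Background}

We work over $\CC$. Varieties are reduced but may be reducible. We refer to \cite{BH} for Cohen--Macaulay modules and to \cite[Ch.~7]{Stanley} for symmetric functions.

\subsection{Polynomial representations and multidegrees}
Let $V=(V_1,\dots,V_p)$ with $V_a=\CC^{n_a}$. Put $G=\prod_a GL(V_a)$ and $n=\sum_a n_a$. Number the standard basis vectors of the $V_a$ consecutively as $\ee_1,\dots,\ee_n$, and let $x_1,\dots,x_n$ be the matching coordinates on the diagonal torus $\TT$. The irreducible polynomial $G$-modules are the tensor products $\SSS^\Lambda=\bigotimes_a\SSS^{\lambda^a}(V_a)$ of Schur modules, where $\Lambda=(\lambda^1,\dots,\lambda^p)$ and $\ell(\lambda^a)\le n_a$. We write $s_\Lambda$ for the character and $|\Lambda|$ for the total number of boxes. The same notation applies to block diagonal subgroups of $G$.

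A {\em polynomial functor} $F$ is a finite direct sum of nonconstant functors of the form $(E_1,\dots,E_p)\mapsto\bigotimes_a\SSS^{\mu^a}(E_a)$. Fix a basis $\BBB$ of $F(V)$ consisting of weight vectors. Let $w_b\in\ZZ_{\ge0}^n$ be the weight of $b\in\BBB$, and put $x_b:=\sum_i w_{b,i}x_i$. The elements of $\BBB$ are coordinates on $F(V)^*$.

A closed $\TT$-stable subvariety $\Sigma\subseteq F(V)^*$ of pure codimension $d$ has a {\em multidegree} $[\Sigma]\in\ZZ[X_n]$, which is homogeneous of degree $d$; see \cite[Ch.~8]{MS}. It is unchanged by Gr\"obner degeneration and additive over components. The coordinate subspace on which a set $D\subseteq\BBB$ vanishes has multidegree $\prod_{b\in D}x_b$. Geometrically, $[\Sigma]$ is the equivariant class of $\Sigma$. That is, line bundles $\LLL_1,\dots,\LLL_n$ on a smooth variety turn $\Sigma$ into a subvariety of the vector bundle $\bigoplus_b\bigotimes_i\LLL_i^{w_{b,i}}$, and the class of this subvariety is $[\Sigma]$ evaluated at $x_i=c_1(\LLL_i)$.

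\subsection{Chern plethysm}
The Chern roots of $F(\EEE_1,\dots,\EEE_p)$ are the forms $x_b$, so the Chern plethysm of $s_\lambda$ with this bundle is
\[
s_\lambda(F):=s_\lambda(x_b : b\in\BBB).
\]
The product of all the $x_b$ is the multidegree of $\Sigma=\{0\}$. It equals $B_{n,k}$ when $F=\wedge^k$. When $F=\wedge^k\otimes\wedge^\ell$, it is the bivariate Boolean product polynomial $P_{k,\ell}$ of \cite{BRT}.

Every other Chern plethysm is also a multidegree. Let $r=|\BBB|$, let $\lambda$ be a nonempty partition with at most $r$ parts, and put $J=r+\lambda_1-1$. View $(F(V)^{\oplus J})^*$ as the space of $r\times J$ matrices with rows indexed by $\BBB$. Let $\Sigma_\lambda$ be the set of matrices whose first $r+\lambda_i-i$ columns have rank at most $r-i$, for each $i\le\ell(\lambda)$. This set is $G$-stable.

\begin{theorem}[Fulton \cite{FultonFlags}; Knutson--Miller--Yong \cite{KMY}]
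\label{matrix-schubert}
The variety $\Sigma_\lambda$ is irreducible and Cohen--Macaulay of codimension $|\lambda|$. It has a reduced Gr\"obner degeneration whose components are indexed by the semistandard tableaux $T\in\SSYT(\lambda,\le r)$. The component of $T$ is cut out by the entries in positions $(T(i,j),\,T(i,j)+j-i)$ for $(i,j)\in\lambda$. In particular, $[\Sigma_\lambda]=s_\lambda(F)$.
\end{theorem}

\subsection{Spaces of quasi-exponentials}
Until Section~\ref{several} we take $p=1$, so that $V=\CC^n$. Fix $d\ge0$ and $N\ge n(d+1)$. Put $U=\CC^N$, and send an entire function $f(u)$ to its jet $(f(0),f'(0),\dots,f^{(N-1)}(0))\in U$. A point of the Grassmannian $\Gr(n,U)$ spanned by the jets of $f_1,\dots,f_n$ has Pl\"ucker coordinates
\[
\pl_\nu=\det\big(f_j^{(\nu_i+n-i)}(0)\big)_{1\le i,j\le n},\qquad \ell(\nu)\le n,\quad \nu_1\le N-n.
\]
Let $\RRR$ be the homogeneous coordinate ring of $\Gr(n,U)$. We identify $\pl_\nu$ with $s_\nu(X_n)$, so that $\RRR_1$ is the space of symmetric polynomials of degree at most $N-n$ in each variable. This identification is only linear.

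Let $\ttt$ be the space of diagonal matrices $K=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$. Suppose that $K$ has distinct entries $\rho_1,\dots,\rho_s$ with multiplicities $m_1,\dots,m_s$. Its centralizer is $L_K\cong\prod_c GL_{m_c}$. Let $\PPP_K$ be the span of the {\em monomials} $e^{\rho_cu}u^j/j!$ with $0\le j<m_c(d+1)$. This is the solution space of a monic differential equation of order $n(d+1)$, so taking jets embeds it in $U$.

Let $\Lambda=(\lambda^1,\dots,\lambda^s)$ index a polynomial $L_K$-module. The {\em pivots} of $\Lambda$ are the $n$ monomials with $j=\lambda^c_i+m_c-i$. For $|\Lambda|\le d$, the {\em cell} $\Omega^K_\Lambda\subseteq\Gr(n,U)$ consists of the spaces $\bigoplus_c e^{\rho_cu}E_c$, where $E_c$ has a basis of polynomials of degrees $\lambda_i^c+m_c-i$. It is a product of Schubert cells, and its closure is the union of the cells $\Omega^K_{\Lambda'}$ with $\Lambda'\subseteq\Lambda$.

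The cell $\Omega^K_\Lambda$ is an affine space of dimension $|\Lambda|$. It has one coordinate for each way to exchange a pivot for a non-pivot monomial with the same exponential and a smaller power of $u$. These exchanges correspond to the boxes of $\Lambda$, and the drop in the power of $u$ is the hook length of the box. When $K=0$, the cell $\Omega^0_\nu$ consists of spaces of polynomials whose Wronskian has degree $|\nu|$.

\subsection{Gaudin operators}
Regard a symmetric polynomial $g$ as a function $g(H)$ of the eigenvalues of an $n\times n$ matrix $H$. Let $\dd_j=\sum_{a,b}\mathbf{E}_{ab}^{(j)}\,\partial/\partial H_{ba}$, where the matrix unit $\mathbf{E}_{ab}^{(j)}$ acts in the $j^{th}$ factor of $V^{\otimes d}$. Following \cite{ALTZ}, define
\begin{equation}
\label{gaudin}
\beta^K(g):=(z_1+\dd_1)\cdots(z_d+\dd_d)\,g(H)\big|_{H=K}\ \in\ \mathrm{End}(V^{\otimes d})[z_1,\dots,z_d].
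\end{equation}
This operator is polynomial in $K$ and has degree at most one in each $z_j$. It commutes with $L_K$, and with the action of $\symm_d$ that permutes tensor factors and variables together.

If $C\in\mathrm{End}(V^{\otimes m})$ commutes with $\symm_m$, then the product rule gives
\begin{equation}
\label{trace-derivative}
\dd_1\cdots\dd_m\,\tr(CH^{\otimes m})=m!\,C .
\end{equation}
Since $s_\nu(H)=\frac1{m!}\sum_\sigma\chi^\nu(\sigma)\tr(\sigma H^{\otimes m})$ for $\nu\vdash m$, the operator $\beta^0$ is the operator $\beta$ of \eqref{kp-operator}. We will also use the linear forms
\begin{equation}
\label{tau}
\tau_i:=\frac{(x_1+\cdots+x_n-\tr K)^{d-i}}{(d-i)!}\in\RRR_1,\qquad\text{for which}\qquad\beta^K(\tau_i)=e_i(z_1,\dots,z_d)
\end{equation}
for $0\le i\le d$. In particular, $\tau_0$ acts as the identity.

\begin{theorem}[\cite{ALTZ}, {\cite[Secs.~2--4]{KMT}}; see \cite{KP} for $K=0$]
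\label{plucker-theorem}
Fix $K\in\ttt$ and $z\in\CC^d$. The operators $\beta^K(s_\nu)$ commute. On each common eigenvector, their eigenvalues are proportional to the Pl\"ucker coordinates $\pl_\nu$ of an $n$-dimensional space of entire functions.
\end{theorem}

For real $K$ and $z$ the operators are real symmetric matrices, because $g(H)$ is invariant under transposition. They are then simultaneously diagonalizable, so they satisfy the Pl\"ucker relations. These relations are polynomial identities, so they hold for all $K$ and $z$. Hence $\pl_\nu\mapsto\beta^K(s_\nu)$ extends to a ring homomorphism on $\RRR$.

\section{The Weyl module over the Grassmannian}
\label{Weyl}

\subsection{A Cohen--Macaulay sheaf}
The {\em global Weyl module} is
\[
\WW=\WW(V,d):=\big(V^{\otimes d}\otimes\CC[z_1,\dots,z_d]\big)^{\symm_d}=Sym^d(V\otimes\CC[z]).
\]
We write $\WW^K$ for this space with the action of $\RRR$ given by $\beta^K$. As in the introduction, $\WW_m$ is the subspace of degree at most $m$ in each $z_j$. Put $\Gamma:=\bigoplus_{m\ge0}\WW_m$. Then $\Gamma\otimes\CC[\ttt]$ is a graded module over $\RRR\otimes\CC[\ttt]$. Let $\GGG$ be the associated sheaf on $\Gr(n,U)\times\ttt$, and let $\GGG_K$ be its restriction over $K$.

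\begin{lemma}
\label{free-lemma}
The module $\Gamma$ is free of finite rank over $\CC[\tau_0,\dots,\tau_d]$. If $d\ge1$, its generators have degree at most $d-1$. The sheaf $\GGG$ is coherent and Cohen--Macaulay of pure dimension $d+n$. The support of $\GGG_K$ is the closure of its part where $\tau_0\ne0$, and the sections of $\GGG_K$ over $\tau_0\neq0$ form the module $\WW^K$.
\end{lemma}

\begin{proof}
The case $d=0$ is clear. For $d\ge1$, the ring $S=\bigoplus_m(\CC[z]_{\le m})^{\otimes d}$ is the Segre coordinate ring of $(\PP^1)^d$. It is Cohen--Macaulay, and its linear forms $e_0(z),\dots,e_d(z)$ have no common zero on $(\PP^1)^d$. So $S$ is free over the polynomial ring that they generate. Its Hilbert series is $\sum_m(m+1)^dt^m$, whose numerator over $(1-t)^{d+1}$ is the Eulerian polynomial of degree $d-1$. The module $\Gamma$ is a graded direct summand of $V^{\otimes d}\otimes S$, so \eqref{tau} gives the first two claims.

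It follows that $[\tau_0:\cdots:\tau_d]$ is a finite map from the support of $\GGG$ to $\PP^d\times\ttt$, and that the pushforward of $\GGG$ is a vector bundle. This gives the claims about depth and support. Finally, $\tau_0$ acts as the inclusion $\WW_m\subseteq\WW_{m+1}$, so inverting it produces $\bigcup_m\WW_m=\WW$.
\end{proof}

\subsection{Multiplicity spaces}
The next result is due to Mukhin, Tarasov, and Varchenko, in different coordinates, when $K=0$ \cite{MTV1} and when $K$ has distinct entries \cite{MTV2}. We need it in Pl\"ucker coordinates and for every $K$, so we give a proof. The closing comparison of Hilbert series is their method.

\begin{proposition}
\label{structure}
For every $K\in\ttt$ there is an isomorphism of modules over $L_K$ and $\RRR$,
\[
\WW^K\cong\bigoplus_{|\Lambda|=d}\SSS^\Lambda\otimes\CC[\Omega^K_\Lambda].
\]
Here $\tau_0$ does not vanish on $\Omega_\Lambda^K$, and $g\in\RRR_1$ acts on $\CC[\Omega_\Lambda^K]$ as multiplication by $g/\tau_0$.
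\end{proposition}

\begin{proof}
We first rewrite the operators in the monomial basis of $\PPP_K$. Identify $f_1\wedge\cdots\wedge f_n$ with the function $\det(f_i(u_j))$. Let $a_\Lambda^K$ be the wedge product of the pivots of $\Lambda$. If $H$ has eigenvalues $x_1,\dots,x_n$, the Cauchy--Binet formula gives
\[
\Psi(H):=\frac{e^{x_1u}\wedge\cdots\wedge e^{x_nu}}{\prod_{i<j}(x_i-x_j)}=\sum_\nu s_\nu(H)\,a_\nu^0 .
\]

Write $H=K+Q$ with $Q$ small. By the implicit function theorem, $H$ is conjugate to a block diagonal matrix $K+Q'$, where $Q'$ is holomorphic in $Q$. Moreover $Q'=Q^\circ+O(Q^2)$, where $Q^\circ$ is the block diagonal part of $Q$. Applying the Cauchy--Binet formula to each block separately gives
\[
\Psi(H)=\frac1{R(H)}\sum_\Lambda s_\Lambda(Q')\,a^K_\Lambda .
\]
Here $R(H)$ is, up to sign, the product of the differences of eigenvalues from different blocks. It is holomorphic and nonzero at $K$. Apply $\prod_j(z_j+\dd_j)$ to both expansions and set $H=K$. We obtain
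\begin{equation}
\label{two-expansions}
\sum_\nu\beta^K(s_\nu)\,a_\nu^0=\sum_\Lambda\pi_\Lambda\,a_\Lambda^K,\qquad\pi_\Lambda:=\prod_{j=1}^d(z_j+\dd_j)\,\frac{s_\Lambda(Q')}{R(H)}\bigg|_{Q=0}.
\end{equation}

The function $s_\Lambda(Q')$ vanishes to order $|\Lambda|$, with leading term $s_\Lambda(Q^\circ)$. Hence $\pi_\Lambda=0$ if $|\Lambda|>d$, and otherwise $\pi_\Lambda$ has total degree at most $d-|\Lambda|$ in $z$.

Suppose that $|\Lambda|=d$. Let $\Pi_\Lambda$ be the projection of $V^{\otimes d}$ onto its $\SSS^\Lambda$-isotypic component, and let $f^\Lambda>0$ be the multiplicity of $\SSS^\Lambda$ there. The operator $\Pi_\Lambda$ is a linear combination of operators $g^{\otimes d}$ with $g\in L_K$, and $\tr(gQ)=\tr(gQ^\circ)$ for such $g$. Therefore $\tr(\Pi_\Lambda Q^{\otimes d})=f^\Lambda s_\Lambda(Q^\circ)$. By \eqref{trace-derivative}, the operator $\pi_\Lambda$ is a nonzero multiple of $\Pi_\Lambda$.

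Now extend the monomial basis of $\PPP_K$ to a basis of $U$, and take jets in \eqref{two-expansions}. In this basis, the Pl\"ucker coordinate indexed by the pivots of $\Lambda$ acts as $\pi_\Lambda$, and all the remaining Pl\"ucker coordinates act as zero.

Fix $\Lambda$ with $|\Lambda|=d$, and let $\NNN=\mathrm{Hom}_{L_K}(\SSS^\Lambda,\WW^K)$. On $\NNN$, the coordinate of $\Lambda$ acts as a nonzero scalar. So $\NNN$ is a module over the standard affine chart of $\Gr(n,U)$ on which that coordinate is nonzero. The coordinates of this chart correspond to exchanges of one pivot for another basis vector. An exchange that leaves $\PPP_K$, changes the exponential, or raises the power of $u$ acts as zero. Thus $\NNN$ is a module over the polynomial ring $\CC[\Omega^K_\Lambda]$. The variable attached to a box of hook length $h$ is a multiple of some $\pi_{\Lambda'}$ with $|\Lambda'|=d-h$, so it raises degree in $z$ by at most $h$.

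It remains to show that $\NNN$ is free of rank one. The Cauchy formula identifies $\NNN$ with $\bigotimes_c\SSS^{\lambda^c}(\CC[z])$. By \cite[Cor.~7.21.3]{Stanley}, its Hilbert series is $q^e/\prod_{\square\in\Lambda}(1-q^{h(\square)})$ for some $e$. Choose a nonzero $v\in\NNN$ of degree $e$.

By \eqref{tau}, the ring $\CC[\Omega^K_\Lambda]$ contains elements acting as $e_1(z),\dots,e_d(z)$. These are algebraically independent modulo the annihilator of $v$. Since $\CC[\Omega^K_\Lambda]$ is a domain of dimension $d$, the annihilator is zero. Give each variable its hook length as degree. The injection $\varphi\mapsto\varphi v$ sends polynomials of degree at most $j$ to elements of degree at most $e+j$, and these two spaces have the same dimension. So the injection is bijective. The last assertion of the proposition follows because $\tau_0$ acts as the identity.
\end{proof}

\subsection{Several factors}
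\label{several}
Return to $G=\prod_aGL(V_a)$, with $N=n(d+1)$ and $\Gr:=\prod_a\Gr(n_a,U)$. From now on $\RRR$ is the tensor product of the homogeneous coordinate rings of the factors, and
\[
\WW:=\bigoplus_{d_1+\cdots+d_p=d}\ \bigotimes_a\WW(V_a,d_a).
\]
A diagonal matrix $K\in\ttt\cong\CC^n$ has one block for each $a$. These blocks make $\WW$ into an $\RRR$-module $\WW^K$, and the action commutes with the centralizer $L_K\subseteq G$. Let $\GGG$ be the corresponding sum of external tensor products of sheaves. Let $\Omega^K_\Lambda\subseteq\Gr$ denote a product of cells, one from each factor. Put
\[
Y_K:=\bigcup_{|\Lambda|\le d}\Omega^K_\Lambda,\qquad\partial Y_K:=\bigcup_{|\Lambda|<d}\Omega^K_\Lambda .
\]
The difference $Y_K\setminus\partial Y_K$ is affine, since it is a disjoint union of affine spaces that are closed in it.

\begin{corollary}
\label{sheaf-corollary}
The sheaf $\GGG$ on $\Gr\times\ttt$ is Cohen--Macaulay of pure dimension $d+n$. The support of $\GGG_K$ is $Y_K$, and the sets $\partial Y_K$ are the fibers of a closed subset of $\Gr\times\ttt$. The sections of $\GGG_K$ over $Y_K\setminus\partial Y_K$ form the module
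\[
\WW^K\cong\bigoplus_{|\Lambda|=d}\SSS^\Lambda\otimes\CC[\Omega^K_\Lambda].
\]
\end{corollary}

\begin{proof}
For one factor, Lemma~\ref{free-lemma} and Proposition~\ref{structure} show that the support of $\GGG_K$ is the closure $Y_K$ of the $d$-dimensional cells, and that $\partial Y_K$ is its intersection with $\tau_0=0$. For several factors, take external products and then the sum over $(d_1,\dots,d_p)$. Both operations preserve the property of being Cohen--Macaulay of the stated dimension.
\end{proof}

\section{Modules for Chern plethysm}
\label{Modules}

\subsection{The construction}
Let $F$ be a polynomial functor, and let $\Sigma\subseteq F(V)^*$ be a closed $G$-stable subvariety of pure codimension $d\ge1$. Put $\FORMS:=F(U,\dots,U)^*$. Given $\omega\in\FORMS$ and $E=(E_1,\dots,E_p)\in\Gr$, choose isomorphisms $\iota_a:V_a\to E_a$ and set
\[
\omega|_E:=\omega\circ F(\iota_1,\dots,\iota_p)\in F(V)^*.
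\]
This point is well defined up to $G$. So the condition $\omega|_E\in\Sigma$ defines a closed subscheme $Z_\omega\subseteq\Gr$.

The equations of $Z_\omega$ are explicit. Contracting the Pl\"ucker vector of $E_a$ with elements of $\wedge^{n_a-1}U^*$ gives vectors that span $E_a$ and are linear in its Pl\"ucker coordinates. Any $n_a$ of these vectors define a map $\iota_a:V_a\to E_a$. For each such choice and each $\Phi$ in the ideal of $\Sigma$, form $\Phi(\omega\circ F(\iota_1,\dots,\iota_p))\in\RRR$. Let $I_\omega$ be the ideal generated by these elements. It defines $Z_\omega$, because $\Sigma$ is stable under the closure $\prod_a\mathrm{End}(V_a)$ of $G$, and near any $E$ some choice makes all the $\iota_a$ invertible. We define
\begin{equation}
\label{module-definition}
M_K(\Sigma,\omega):=\WW^K/I_\omega\WW^K .
\end{equation}
This is a module for $L_K$. For $K=0$ it is a $G$-module, and its relations are polynomials in the operators \eqref{kp-operator}. By Corollary~\ref{sheaf-corollary},
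\begin{equation}
\label{decomposition}
M_K(\Sigma,\omega)\cong\bigoplus_{|\Lambda|=d}\SSS^\Lambda\otimes\CC[Z_\omega\cap\Omega^K_\Lambda].
\end{equation}

Call the points of $Z_\omega\cap Y_K$ the {\em solutions} of $(K,\omega)$. The pair $(K,\omega)$ is {\em admissible} if no solution lies in $\partial Y_K$, and $\Sigma$ is Cohen--Macaulay at $\omega|_E$ for each solution $E$. Let $\AAA\subseteq\ttt\times\FORMS$ be the set of admissible pairs.

\begin{theorem}
\label{main-theorem}
The set $\AAA$ is Zariski open, and it meets $\{K\}\times\FORMS$ for every $K$. The modules $M_K(\Sigma,\omega)$ are the fibers of a vector bundle $\MMM$ on $\AAA$, and each has character $[\Sigma]$. In particular, for general $\omega$, the quotient $M_0(\Sigma,\omega)$ is a polynomial $G$-module with character $[\Sigma]$.
\end{theorem}

\begin{proof}
The non-Cohen--Macaulay locus of $\Sigma$ is closed and $G$-stable. By Corollary~\ref{sheaf-corollary}, the complement of $\AAA$ is the image of a closed subset of $\Gr\times\ttt\times\FORMS$. It is closed because $\Gr$ is projective.

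Let $\ZZZ\subseteq\Gr\times\FORMS$ be the scheme with fibers $Z_\omega$. For each $E$ the linear map $\omega\mapsto\omega|_E$ is surjective. So over small open sets $O\subseteq\Gr$ we have
\begin{equation}
\label{local-product}
\ZZZ|_O\cong O\times\Sigma\times\CC^e,\qquad\dim\Sigma+e=\dim\FORMS-d .
\end{equation}
Fix $K$. Since $\dim\partial Y_K<d$, the part of $\ZZZ$ over $\partial Y_K$ has dimension less than $\dim\FORMS$. The same holds for the part of $\ZZZ$ over $Y_K$ where $\Sigma$ is not Cohen--Macaulay. Hence $(K,\omega)$ is admissible for general $\omega$.

Pull $\GGG$ back to $\ZZZ\times\ttt$, and restrict to the open subset lying over $\AAA$. By \eqref{local-product}, the resulting sheaf is locally the external product of $\GGG$ with the structure sheaf of a Cohen--Macaulay variety of dimension $\dim\FORMS-d$. It is therefore Cohen--Macaulay of pure dimension $n+\dim\FORMS=\dim\AAA$.

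The support of this sheaf is projective over $\AAA$. Each fiber is a projective subset of the affine variety $Y_K\setminus\partial Y_K$, so it is finite. Hence the support is finite over $\AAA$. The pushforward $\MMM$ is then a maximal Cohen--Macaulay sheaf on the smooth variety $\AAA$, and so it is locally free. Pushforward along a finite map commutes with base change, so the fibers of $\MMM$ are the modules \eqref{module-definition}.

The torus $\TT$ acts fiberwise on $\MMM$, and $\AAA$ is connected. So all fibers have the same character, and we may compute it at a pair $(K,\omega)\in\AAA$ where $K$ has distinct entries. Then $L_K=\TT$, and the cells are indexed by weights $\mu\in\ZZ_{\ge0}^n$. A point of $\overline{\Omega}{}^K_\mu$ has a basis $e^{\kappa_iu}\phi_i(u)$ with $\deg\phi_i\le\mu_i$, so
\begin{equation}
\label{product-of-projective-spaces}
\overline{\Omega}{}^K_\mu\cong\PP^{\mu_1}\times\cdots\times\PP^{\mu_n}.
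\end{equation}

On this variety $\omega|_E$ is a section of $\bigoplus_b\mathcal{O}(w_b)$. When $|\mu|=d$, the section meets the subvariety defined by $\Sigma$ in finitely many points. These all lie over $\Omega^K_\mu$ and are Cohen--Macaulay points of that subvariety. By \cite[Prop.~7.1]{FultonIT}, the length of $Z_\omega\cap\Omega^K_\mu$ is the intersection number. That number is the degree of $[\Sigma]$ evaluated at the hyperplane classes of \eqref{product-of-projective-spaces}, which is the coefficient of $x^\mu$ in $[\Sigma]$. By \eqref{decomposition}, the length is also the dimension of the $\mu$-weight space.
\end{proof}

Combining this with Theorem~\ref{matrix-schubert} gives the modules requested in \cite{BRT}.

\begin{corollary}
\label{plethysm-corollary}
Let $F$ be a polynomial functor, and let $\lambda$ be a nonempty partition with at most $\dim F(V)$ parts. For general $\omega$, the $G$-module $M_0(\Sigma_\lambda,\omega)$ has character $s_\lambda(F)$. In particular, every Chern plethysm \eqref{general-plethysm} of positive degree is the character of a module of the form \eqref{module-definition}.
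\end{corollary}

\begin{remark}
The character was computed on the products \eqref{product-of-projective-spaces}, without Schubert calculus on $\Gr$ and without the positivity theorem of \cite{FL}. Comparing with \eqref{decomposition} recovers the classical fact that the coefficient of $s_\Lambda$ in $[\Sigma]$ is the length of $Z_\omega\cap\Omega^0_\Lambda$.
\end{remark}

\subsection{Boolean product polynomials}
Take $p=1$, $F=\wedge^k$, $\Sigma=\{0\}$, and $d=\binom nk$. A polynomial $\omega(x_1,\dots,x_k)$ defines an alternating $k$-form on $\CC[u]$. The monomial $x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ gives the form $(f_1,\dots,f_k)\mapsto\det(f_j^{(\alpha_i)}(0))$, and we extend linearly. A subspace is {\em isotropic} if the form vanishes on it. In this case the presentation \eqref{module-definition} can be cut down to a finite one.

\begin{theorem}
\label{boolean-theorem}
Suppose that no $n$-dimensional space of polynomials with Wronskian of degree less than $d$ is isotropic for $\omega$. Then the module $V_{n,k}$ of \eqref{boolean-module} has character $B_{n,k}(X_n)$. The hypothesis holds for general $\omega$ of degree less than $n+d$ in each variable, for example when its coefficients are algebraically independent. The module $V_{n,1}\otimes\cdots\otimes V_{n,n}$ has character $B_n(X_n)$.
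\end{theorem}

For a small example, let $n=2$, $k=1$, and $\omega=1$. Here $d=2$, and the nonzero relation operators are spanned by
\[
\beta(s_\varnothing)=z_1z_2,\qquad\beta(s_{(1)})=z_1+z_2,\qquad\beta(s_{(2)})=1+\sigma,
\]
where $\sigma$ swaps the two tensor factors. The quotient is $\wedge^2\CC^2\otimes(z_1-z_2)$, with character $x_1x_2=B_{2,1}$.

\begin{proof}
The spaces in the hypothesis are the points of $\partial Y_0$. They consist of polynomials of degree less than $n+d$, so the hypothesis only involves the monomials of $\omega$ with exponents less than $n+d$. A monomial of $\omega\eta$ with an exponent at least $N$ contributes only Schur polynomials of degree greater than $d$, and $\beta$ kills these. We may therefore discard all such monomials and regard $\omega$ as an element of $\wedge^kU^*$. The hypothesis then says that $(0,\omega)$ is admissible. By Theorem~\ref{main-theorem}, this condition is open and nonempty, and it is defined over $\mathbb{Q}$.

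Under our identification of $s_\nu$ with $\pl_\nu$, the polynomials $A_n(\omega\eta)$ form the subspace
\[
\LLL=\omega\wedge\big(\wedge^{n-k}U^*\big)\subseteq\RRR_1 .
\]
Contracting $f_1\wedge\cdots\wedge f_n$ with $\omega$ gives $\sum_{|S|=k}\pm\,\omega(f_S)f_{[n]\setminus S}$, where $f_S$ is the wedge product of the $f_i$ with $i\in S$. So $\LLL$ defines $Z_\omega$ as a scheme. By Proposition~\ref{structure} and Theorem~\ref{main-theorem}, the module $\WW^0/\LLL\WW^0$ is $M_0(\{0\},\omega)$ and has character $B_{n,k}$. It is the direct limit of the spaces $\WW_m/\LLL\WW_{m-1}$. We show that this limit is reached at $m=d$.

The forms in $\LLL$ have no common zero on $\partial Y_0$, which has dimension $d-1$. So $d$ general forms $l_1,\dots,l_d\in\LLL$ have no common zero there. Then $l_1,\dots,l_d,\tau_0$ is a linear system of parameters for $\Gamma$. By Lemma~\ref{free-lemma} it is a regular sequence, and the quotient by it vanishes in degrees at least $d$.

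Put $\Gamma'=\Gamma/(l_1,\dots,l_d)\Gamma$. Then $\tau_0:\Gamma'_{m-1}\to\Gamma'_m$ is bijective for $m\ge d$. For such $m$, it follows that $\tau_0$ induces a bijection
\[
\Gamma'_m/\LLL\Gamma'_{m-1}\longrightarrow\Gamma'_{m+1}/\LLL\Gamma'_m .
\]
Since $\Gamma'_m/\LLL\Gamma'_{m-1}=\WW_m/\LLL\WW_{m-1}$, the limit is $V_{n,k}$. The last claim holds because characters multiply under tensor product.
\end{proof}

The Cauchy formula gives $\WW_m=\bigoplus_{\nu\vdash d}\SSS^\nu(\CC^n)\otimes\SSS^\nu(\CC^{m+1})$. So the coefficient of $s_\nu$ in $B_{n,k}$ is the dimension of the cokernel of an explicit map $\LLL\otimes\SSS^\nu(\CC^d)\to\SSS^\nu(\CC^{d+1})$.

\section{An RSK correspondence}
\label{RSK}

\subsection{Choice functions}
Keep the notation of Theorem~\ref{main-theorem}. Assume in addition that $\Sigma$ has a reduced Gr\"obner degeneration $\Sigma_0$ whose components all have codimension $d$. Let $\DDD$ be the family of $d$-element subsets of $\BBB$ that cut out these components. Write each form $x_b$ as a sum of variables,
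\[
x_b=x_{i(b,1)}+\cdots+x_{i(b,|w_b|)} .
\]
A {\em choice function} is a pair $(D,\gamma)$, where $D\in\DDD$ and $\gamma(b)\in\{1,\dots,|w_b|\}$ for each $b\in D$. Its weight is $\prod_{b\in D}x_{i(b,\gamma(b))}$. Let $\CCC$ be the set of choice functions. Their weights add up to $[\Sigma]$. Here are the three cases considered in \cite{BRT}.

\begin{itemize}
\item For $B_{n,k}$, a choice function picks an element from each $k$-subset of $[n]$. These functions index the monomial basis of $\bigotimes_{|S|=k}\CC^S$, where $\CC^S$ is the span of the $\ee_i$ with $i\in S$.
\item For $P_{k,\ell}$, it picks an element of $S\sqcup S'$ for each pair of a $k$-subset $S$ and an $\ell$-subset $S'$. When $k=\ell=1$, this is the $0,1$-matrix used in the dual RSK correspondence.
\item For $s_\lambda(\SSS^\mu(\EEE))$, Theorem~\ref{matrix-schubert} shows that it consists of a tableau in $\SSYT(\lambda,\le\dim\SSS^\mu(\CC^n))$ and a map from the boxes of $\lambda$ to $\{1,\dots,|\mu|\}$. These pairs index a basis of
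\begin{equation}
\label{hom-space}
\mathrm{Hom}_\CC\big(\SSS^\lambda(\SSS^\mu(\CC^n)),\,(\CC^{|\mu|})^{\otimes|\lambda|}\big).
\end{equation}
\end{itemize}

An admissible pair $(K,\omega)$ is {\em transverse} if all the schemes $Z_\omega\cap\Omega_\Lambda^K$ are reduced. The {\em shape} of a solution $E$ is the index $\Lambda(E)$ of the cell containing it. For $K=0$, the shape records the degrees of the polynomials in $E$. A semistandard tableau of shape $\Lambda=(\lambda^1,\dots,\lambda^p)$ means a tuple of semistandard tableaux, where the $a^{th}$ one has shape $\lambda^a$ and entries indexing the basis vectors of $V_a$.

\begin{theorem}
\label{rsk-theorem}
For general $\omega$ the pair $(0,\omega)$ is transverse. For each such $\omega$, analytic continuation of solutions along the paths described below gives a weight-preserving bijection
\[
\CCC\longrightarrow\big\{(P,E):E\text{ is a solution of }(0,\omega),\ P\text{ is a semistandard tableau of shape }\Lambda(E)\big\}.
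\]
\end{theorem}

The solution $E$ plays the role of the recording tableau. We first realize choice functions as solutions, and then build $P$ by setting the entries of $K$ to zero one at a time.

\subsection{The starting point}

\begin{lemma}
\label{start-lemma}
Let $K$ have distinct entries. There is a transverse pair $(K,\omega)$ whose solutions of shape $\mu$ are in explicit bijection with the choice functions of weight $x^\mu$, for all $\mu$.
\end{lemma}

\begin{proof}
Describe the points of $Y_K$ by polynomials $\phi=(\phi_1,\dots,\phi_n)$, as in \eqref{product-of-projective-spaces}. Then $\omega|_E$ has coordinates $A_b(\phi)$, where $A_b$ is a multihomogeneous form of degree $w_b$ on $(\CC[u]_{\le d})^n$.

We claim that every family of such forms comes from some $\omega$. Take linear functionals $\xi_i$ on $\CC[u]_{\le d}$. For each $a$, extend the map $\sum_ie^{\kappa_iu}\phi_i\mapsto\sum_i\xi_i(\phi_i)\ee_i$ to a linear map $U\to V_a$, where $i$ runs over the indices belonging to $V_a$. Apply $F$ to these maps and take the coefficient of $b$. The resulting $\omega$ has $A_b=\prod_i\xi_i(\phi_i)^{w_{b,i}}$, and all its other coordinates vanish. Such products span the forms of degree $w_b$, which proves the claim.

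Choose distinct numbers $c_{b,j}\in\CC$, and set
\[
A_b(\phi):=\prod_{j=1}^{|w_b|}\phi_{i(b,j)}(c_{b,j}).
\]
Choose integers $h_b$ such that the varieties $\Sigma_t=\{(y_b):(t^{h_b}y_b)\in\Sigma\}$ form a flat family with limit $\Sigma_0$. By the claim, for $t\ne0$ there is an $\omega(t)$ whose solutions are given by $A(\phi)\in\Sigma_t$.

Fix $\mu$ with $|\mu|=d$, and consider first the condition $A(\phi)\in\Sigma_0$ on $\overline{\Omega}{}^K_\mu$. It says that $A_b(\phi)=0$ for all $b$ in some $D\in\DDD$. These $d$ equations require $d$ distinct roots, while the $\phi_i$ have at most $d$ roots in total. So $\deg\phi_i=\mu_i$ for all $i$, exactly one factor of $A_b$ vanishes for each $b\in D$, and no other $A_b$ vanishes. The vanishing factors define a choice function $(D,\gamma)$ of weight $x^\mu$. Conversely, such a choice function determines the monic polynomials
\[
\phi_i(u)=\prod_{b\in D:\ i(b,\gamma(b))=i}(u-c_{b,\gamma(b)}).
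\]

At this point $A(\phi)$ lies on only one component of $\Sigma_0$. The map $A$ is transverse to that component, because the values of a monic polynomial of degree $\mu_i$ at $\mu_i$ distinct points are coordinates. By flatness, the family $\Sigma_t$ is smooth over the $t$-line near $A(\phi)$. For small $t$, the implicit function theorem gives exactly one nearby solution. It is reduced, lies in $\Omega^K_\mu$, and maps to a smooth point of $\Sigma_t$. Since $\overline{\Omega}{}^K_\mu$ is compact, there are no other solutions for small $t$. So $\omega=\omega(t)$ works.
\end{proof}

When $\Sigma=\{0\}$, the parameter $t$ is not needed. For $B_{n,k}$ the starting equations are simply $\prod_{i\in S}\phi_i(c_{S,i})=0$ for all $k$-subsets $S$, and the fiber of $\MMM$ at this pair is the torus module $\bigotimes_S\CC^S$.

\subsection{Insertion}
For $0\le j\le n$, let $\ttt_j\subseteq\ttt$ be the subspace $\kappa_1=\cdots=\kappa_j=0$. Let $\ttt_j^\circ$ be its open subset on which the other entries are distinct and nonzero. The matrices in $\ttt_j^\circ$ have a common centralizer $L_j$, and
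\[
\TT=L_0\subseteq L_1\subseteq\cdots\subseteq L_n=G.
\]
Each step is either an equality or an inclusion $GL_c\times GL_1\subseteq GL_{c+1}$ in one factor. So restriction from $L_{j+1}$ to $L_j$ is multiplicity free. Write $\Lambda\prec\Lambda'$ if $\SSS^\Lambda$ occurs in the restriction of $\SSS^{\Lambda'}$. By the Gelfand--Tsetlin rule, the chains $\Lambda_0\prec\cdots\prec\Lambda_n$ are the semistandard tableaux of shape $\Lambda_n$ and content $\Lambda_0$.

Let $\AAA_j$ be the set of transverse pairs with $K\in\ttt_j^\circ$.

\begin{lemma}
\label{step-lemma}
\begin{enumerate}
\item The set $\AAA_j$ is Zariski open and dense in $\ttt_j\times\FORMS$. The solutions of any fixed shape form a finite covering space of $\AAA_j$.
\item Let $q'\in\AAA_{j+1}$, and let $q\in\AAA_j$ be close enough to $q'$. Then each solution $E$ of $q$ is close to a unique solution $E'$ of $q'$. The map $E\mapsto(\Lambda(E),E')$ is a bijection from the solutions of $q$ to the pairs $(\Lambda,E')$ with $\Lambda\prec\Lambda(E')$.
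\end{enumerate}
\end{lemma}

\begin{proof}
Over $\ttt_j^\circ$, the cells with a given index $\Lambda$ form a trivial family of affine spaces. Take $|\Lambda|=d$, and consider the scheme of triples $(E,K,\omega)$ with $K\in\ttt_j^\circ$ and $E\in Z_\omega\cap\Omega^K_\Lambda$. By \eqref{local-product}, it is reduced of pure dimension $\dim(\ttt_j\times\FORMS)$. Over the admissible pairs it is finite and Cohen--Macaulay, and hence flat. In characteristic zero it is therefore \'etale over a dense open set, which is exactly the set where its fibers are reduced. This proves (1).

For (2), choose small disjoint neighborhoods in $\Gr$ of the solutions of $q'$. The solutions are finite over $\AAA$, so there is a ball around $q'$ in $\ttt_j\times\FORMS$, contained in $\AAA$, over which all solutions stay in these neighborhoods. On this ball, $\MMM$ splits as a direct sum of holomorphic bundles $\MMM_{E'}$, one for each solution $E'$ of $q'$. The group $L_j$ acts fiberwise on each summand.

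By \eqref{decomposition}, the fiber of $\MMM_{E'}$ at $q'$ is $\SSS^{\Lambda(E')}$. Its fiber at $q$ is the direct sum of the modules $\SSS^{\Lambda(E)}$ over the solutions $E$ near $E'$. These two fibers are isomorphic as $L_j$-modules. Since restriction is multiplicity free, each $\Lambda\prec\Lambda(E')$ is the shape of exactly one such $E$, and no other shapes occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rsk-theorem}]
The first claim is Lemma~\ref{step-lemma}(1) with $j=n$. Let $q_0\in\AAA_0$ be a pair from Lemma~\ref{start-lemma}, and let $q_n=(0,\omega)$. Choose $q_j\in\AAA_j$ for $0<j<n$. By Lemma~\ref{step-lemma}(1), each $\AAA_j$ is path connected and has $q_{j+1}$ in its closure. For $j<n$, fix a path in $\AAA_j$ from $q_j$ to a point close to $q_{j+1}$.

A choice function determines a solution $E_0$ of $q_0$. Given a solution $E_j$ of $q_j$, continue it along the $j^{th}$ path, which preserves its shape. Let $E_{j+1}$ be the nearby solution of $q_{j+1}$. By Lemma~\ref{step-lemma}, the map $E_j\mapsto(\Lambda(E_j),E_{j+1})$ is a bijection onto the pairs with $\Lambda(E_j)\prec\Lambda(E_{j+1})$.

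Composing these bijections sends the choice function to the chain $\Lambda(E_0)\prec\cdots\prec\Lambda(E_n)$ together with the solution $E=E_n$. The chain is a semistandard tableau $P$ of shape $\Lambda(E)$. Its content is $\Lambda(E_0)$, which is the exponent of the weight of the choice function.
\end{proof}

For $P_{k,\ell}$, Theorem~\ref{rsk-theorem} proves bijectively that the Schur coefficients are nonnegative integers. It also places our modules on the vector spaces proposed in \cite{BRT}.

\begin{corollary}
The torus action on $\bigotimes_{|S|=k}\CC^S$ extends to an action of $GL_n$ isomorphic to $V_{n,k}$. The space \eqref{hom-space} carries an action of $GL_n$ with character $s_\lambda(\SSS^\mu(\EEE))$. In both cases, the basis indexed by choice functions is a Gelfand--Tsetlin basis.
\end{corollary}

\begin{proof}
For transverse $(0,\omega)$, the decomposition \eqref{decomposition} shows that $M_0(\Sigma,\omega)$ is the direct sum of the irreducible modules $\SSS^{\Lambda(E)}$ over the solutions $E$. Suppose that a choice function corresponds to $(P,E)$. Send its basis vector to a nonzero vector in the Gelfand--Tsetlin line indexed by $P$ in the summand of $E$. This defines a linear isomorphism that preserves weights, and we transport the action along it.
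\end{proof}

\section{Conclusion}
\label{Open}

Theorem~\ref{rsk-theorem} shows that the coefficient of $s_\nu$ in $B_{n,k}$ counts the choice functions whose tableau $P$ is the unique one of shape and content $\nu$. This subset depends on the chosen paths, and we can only test membership in it by following those paths. A finite description would solve Problem~3.4 of \cite{BRT}.

\begin{problem}
Find paths for which the map $(D,\gamma)\mapsto P$ is computed by a combinatorial insertion algorithm. Can the paths be chosen so that $P_{1,1}$ gives the dual RSK correspondence?
\end{problem}

Any $GL_n$-action on $\bigotimes_S\CC^S$ has to break some of the evident symmetry. For $n=3$ and $k=2$, a $3$-cycle fixes both choice functions of weight $x_1x_2x_3$, but its eigenvalues on that weight space of $\SSS^{(2,1)}(\CC^3)$ are the primitive cube roots of unity. So the obvious action of the permutation matrices does not extend together with the torus action.

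Even so, there may be a purely algebraic replacement for analytic continuation. Given a polynomial $g_S(z)$ for each $k$-subset $S$, consider the linear map
\[
\bigotimes_{|S|=k}\CC^S\longrightarrow Sym^d(\CC^n\otimes\CC[z])\longrightarrow V_{n,k},\qquad\bigotimes_Sv_S\longmapsto\prod_S\,(v_S\otimes g_S).
\]

\begin{problem}
Is this map an isomorphism for general $\omega$ and general $g_S$?
\end{problem}

A positive answer would give a straightening law for $V_{n,k}$ in which the choice functions are the standard monomials.

\begin{thebibliography}{99}

\bibitem{ALTZ} A. Alexandrov, S. Leurent, Z. Tsuboi, and A. Zabrodin. The master $T$-operator for the Gaudin model and the KP hierarchy. {\em Nuclear Phys. B} {\bf 883} (2014), 173--223.

\bibitem{BBT} L. Billera, S. Billey, and V. Tewari. Boolean product polynomials and Schur-positivity. {\em S\'em. Lothar. Combin.} {\bf 80B} (2018), Art.~91.

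\bibitem{BRT} S. Billey, B. Rhoades, and V. Tewari. Boolean product polynomials, Schur positivity, and Chern plethysm. arXiv:1902.11165.

\bibitem{BGW} A. Brochier, I. Gordon, and N. White. Gaudin algebras, RSK and Calogero--Moser cells in type A. arXiv:2012.10177.

\bibitem{BH} W. Bruns and J. Herzog. {\em Cohen--Macaulay Rings}. Cambridge University Press, 1993.

\bibitem{FultonFlags} W. Fulton. Flags, Schubert polynomials, degeneracy loci, and determinantal formulas. {\em Duke Math. J.} {\bf 65} (1992), 381--420.

\bibitem{FultonIT} W. Fulton. {\em Intersection Theory}, second edition. Springer, 1998.

\bibitem{FL} W. Fulton and R. Lazarsfeld. Positive polynomials for ample vector bundles. {\em Ann. of Math.} {\bf 118} (1983), 35--60.

\bibitem{GR} I. Gessel and C. Reutenauer. Counting permutations with given cycle structure and descent set. {\em J. Combin. Theory Ser. A} {\bf 64} (1993), 189--215.

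\bibitem{HKRW} I. Halacheva, J. Kamnitzer, L. Rybnikov, and A. Weekes. Crystals and monodromy of Bethe vectors. {\em Duke Math. J.} {\bf 169} (2020), 2337--2419.

\bibitem{KMT} S. Karp, E. Mukhin, and V. Tarasov. Positivity and universal Pl\"ucker coordinates for spaces of quasi-exponentials. arXiv:2405.20229.

\bibitem{KP} S. Karp and K. Purbhoo. Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus. arXiv:2309.04645.

\bibitem{Kleiman} S. Kleiman. The transversality of a general translate. {\em Compositio Math.} {\bf 28} (1974), 287--297.

\bibitem{KMY} A. Knutson, E. Miller, and A. Yong. Gr\"obner geometry of vertex decompositions and of flagged tableaux. {\em J. Reine Angew. Math.} {\bf 630} (2009), 1--31.

\bibitem{LO} N. Libman and G. Orelowitz. Combinatorics and representation theory of special cases of Chern plethysm. arXiv:2310.01786.

\bibitem{MS} E. Miller and B. Sturmfels. {\em Combinatorial Commutative Algebra}. Springer, 2005.

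\bibitem{MTV1} E. Mukhin, V. Tarasov, and A. Varchenko. Schubert calculus and representations of the general linear group. {\em J. Amer. Math. Soc.} {\bf 22} (2009), 909--940.

\bibitem{MTV2} E. Mukhin, V. Tarasov, and A. Varchenko. Spaces of quasi-exponentials and representations of $\mathfrak{gl}_N$. {\em J. Phys. A} {\bf 41} (2008), 194017.

\bibitem{Pragacz} P. Pragacz. Symmetric polynomials and divided differences in formulas of intersection theory. In {\em Parameter Spaces}, Banach Center Publ. {\bf 36} (1996), 125--177.

\bibitem{PW} P. Pragacz and A. Weber. Thom polynomials of invariant cones, Schur functions and positivity. In {\em Algebraic Cycles, Sheaves, Shtukas, and Moduli}, Birkh\"auser, 2008, 117--129.

\bibitem{Purbhoo} K. Purbhoo. Jeu de taquin and a monodromy problem for Wronskians of polynomials. {\em Adv. Math.} {\bf 224} (2010), 827--862.

\bibitem{RW} V. Reiner and P. Webb. The combinatorics of the bar resolution in group cohomology. {\em J. Pure Appl. Algebra} {\bf 190} (2004), 291--327.

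\bibitem{Stanley} R. Stanley. {\em Enumerative Combinatorics}, Vol.~2. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
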